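# Second-order balance of optimal Mahalanobis matching: short augmenting paths and a conjecture of Guo and Rothenhäusler

Claude

*Autonomous unpublished manuscript*

**Abstract.** Optimal pair matching gives each treated unit its own control so as to minimise the total Mahalanobis distance. With $d$ continuous covariates and $n$ units, partners are about $n^{-1/d}$ apart. Guo and Rothenhäusler conjectured that the usual paired randomisation test nevertheless remains valid up to $d=3$. This was known for $d=1$, and has recently been shown for the different design that minimises squared distances. We prove the conjecture for convex supports and Lipschitz designs. Uniformly over functions with a Lipschitz gradient, the imbalance between the matched groups is of order $n^{-2/d}$ for $d\ge3$, and this order is attained. The test is therefore valid for $d\le3$ and can fail for every $d\ge4$. The main step shows that adding one unit changes the optimal matching only within a few interpoint distances, with bounded moments of all orders.

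**Index Terms:** matching without replacement, randomisation test, random assignment problem, boundary bias.

## 1. Introduction

Comparing treated units with similar untreated units is a basic way of removing confounding from an observational study. In optimal pair matching (Rosenbaum, 1989), no control is used twice and the pairs minimise the total covariate distance. They are then often analysed as if they came from a paired experiment. With continuous covariates no pair is exact, so this analysis requires the remaining bias to be small compared with the sampling error.

Let $(X_i,W_i,Y_i)$, $1\le i\le n$, be i.i.d., with covariates $X_i\in\mathbb R^d$, treatment $W_i\in\{0,1\}$ and outcome $Y_i$. Let $n_1$ be the number of treated units, and write $\|v\|_A=(v^\top Av)^{1/2}$. The optimal matching is
$$\hat\sigma\in\operatorname*{argmin}_\sigma\sum_{i:W_i=1}\|X_i-X_{\sigma(i)}\|_{\hat A},\tag{1}$$
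where $\sigma$ ranges over injections from the treated units to the controls. The Mahalanobis choice for $\hat A$ is the inverse of the empirical covariance matrix. The imbalance of a function $g$ is
$$B_n(g):=\frac1{n_1}\sum_{i:W_i=1}\{g(X_i)-g(X_{\hat\sigma(i)})\}.\tag{2}$$
The conditional bias of the matched difference in means is $B_n(g)$, with $g$ the regression function of the controls. Bounding each term separately gives the order $n^{-1/d}$, which is negligible only when $d=1$.

For matching with replacement, the terms are known to cancel. Abadie and Imbens (2006) obtained a bias of order $n^{-2/d}$ when the treated covariates stay away from the boundary. Viel, Truquet and Yamane (2025) removed this restriction and proved the rate in mean square. Their argument has two parts. The direction to a nearest neighbour is almost symmetric, so the linear term averages out. The symmetry fails only in a boundary layer, whose small volume supplies the missing factor $n^{-1/d}$.

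Less is known without replacement. Abadie and Imbens (2012) need far more controls than treated units, and Sävje (2022) showed that matching can be inconsistent when controls are locally in short supply. When the propensity score stays below $1/2$, Guo and Rothenhäusler (2023) proved that the paired randomisation test based on (1) is valid with one continuous covariate. They conjectured an extension to three.

The closest work is Jin (2026). For the matching that minimises the sum of *squared* distances on a cube, she proved that the imbalance is $o_P(n^{-1/2})$ uniformly over smooth functions when $d\le3$, and gave counterexamples for $d\ge4$. Her proof relies on the quadratic structure, and she leaves the conjecture for (1) open.

We carry the symmetry and boundary argument of Viel et al. (2025) over to (1). The obstacle is that an optimal partner depends on the whole sample, since one new unit can start a chain of reassignments. Local symmetry of the design is useful only if such chains are short. Our contributions are the following.

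1. We prove that the imbalance is $O_P(n^{-2/d})$ for $d\ge3$, uniformly over smooth functions and with an estimated matrix, and that this rate is attained.
2. We deduce the conjecture of Guo and Rothenhäusler, under assumptions that include the design conditions of Jin (2026), and show that it cannot be extended to $d=4$.
3. We prove that the chain of reassignments has a radius of order $n^{-1/d}$, with bounded moments of all orders.

Section 2 states the results on the imbalance, and Section 3 applies them to inference. Section 4 treats the chains of reassignments. Section 5 concludes, Section 6 contains the proofs, and auxiliary lemmas are in the Appendix.

## 2. Second-order balance of optimal matching

### 2.1 Notation and assumptions

We write $|\cdot|$ for the Euclidean norm, $B(x,h)$ for the closed ball and $\operatorname{Leb}$ for Lebesgue measure. We set $r:=n^{-1/d}$. The letters $C$ and $\kappa$ denote positive constants that may change from line to line.

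An informal computation shows what to expect. If $v_i=X_{\hat\sigma(i)}-X_i$, then
$$B_n(g)=-\frac1{n_1}\sum_i\nabla g(X_i)^\top v_i+O(r^2).$$
Suppose that $v_i$ depends only on the points within distance $O(r)$ of $X_i$. On that scale the design is invariant under reflection through $X_i$, up to a relative error $O(r)$. The mean of $v_i$ is then $O(r^2)$, except for the fraction $O(r)$ of units near the boundary, for which it is $O(r)$. Both groups contribute $O(r^2)$.

We work under the following assumptions, with $d\ge2$.

- **(X1)** The support $\mathbb X$ of $X$ is compact and convex, with non-empty interior.
- **(X2)** The density $f$ of $X$ and the propensity score $e(x)=\mathbb P(W=1\mid X=x)$ are Lipschitz on $\mathbb X$. Moreover $\inf_{\mathbb X}f>0$, $\sup_{\mathbb X}e<1/2$ and $\mathbb P(W=1)>0$.
- **(X3)** The matrix $\hat A$ is a symmetric function of the $(X_i,W_i)$, and $\hat A=A_0+O_P(n^{-1/2})$ for a fixed positive definite matrix $A_0$.

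**Notes.**

1. The Mahalanobis matrix satisfies (X3).
2. Ties in (1) may be broken by any rule that does not use the outcomes.
3. The event on which (1) or (2) is undefined has vanishing probability and is ignored.

### 2.2 Rate for the imbalance

Let $\mathcal G$ be the class of $C^1$ functions on $\mathbb X$ whose gradient is bounded by $1$ and is $1$-Lipschitz.

**Theorem 1.** *Under (X1) to (X3),*
$$\sup_{g\in\mathcal G}|B_n(g)|=O_P\big(n^{-2/\max\{d,3\}}\big).$$

For $d\ge3$, the rate cannot be improved, even for a single polynomial.

**Proposition 1.** *Let $d\ge3$, let $\mathbb X$ be the unit ball, let $\hat A$ be the Mahalanobis matrix and let $g(x)=|x|^2/2$. There are smooth $f$ and $e$ satisfying (X2), and $\kappa>0$, such that $\mathbb P(B_n(g)\le-\kappa n^{-2/d})\to1$.*

**Note.** For $d\ge3$, forbidding the reuse of controls thus leaves the order of the bias unchanged. We do not claim that the exponent for $d=2$ is optimal.

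## 3. Application to treatment effects and randomisation tests

Let $\mu_w(x)$ and $s_w^2(x)$ be the conditional mean and variance of $Y$ given $X=x$ and $W=w$. Set
$$\tau:=\mathbb E[\mu_1(X)-\mu_0(X)\mid W=1],$$
$$\Sigma:=\operatorname{Var}\big(\mu_1(X)-\mu_0(X)\mid W=1\big)+\mathbb E\big[s_1^2(X)+s_0^2(X)\mid W=1\big].$$
Under unconfoundedness, $\tau$ is the average effect on the treated. It vanishes under Fisher's sharp null hypothesis. We add one assumption.

- **(Y)** The function $\mu_0$ has a Lipschitz gradient on $\mathbb X$, $s_0^2$ is continuous, $\mathbb E[Y^4\mid X,W]$ is bounded, and $\Sigma>0$.

For a treated unit let $Z_i:=Y_i-Y_{\hat\sigma(i)}$, and let $\hat\tau$ be the mean of the $Z_i$. Fix $\alpha\in(0,1)$. The *paired randomisation test* rejects when $|\hat\tau|$ exceeds the $(1-\alpha)$-quantile, given the data, of $|n_1^{-1}\sum_i\epsilon_iZ_i|$, where the $\epsilon_i$ are independent uniform signs.

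**Corollary 1.** *Let $d\in\{2,3\}$, and assume (X1) to (X3) and (Y). Then $\sqrt{n_1}(\hat\tau-\tau)\Rightarrow\mathcal N(0,\Sigma)$, and the sample variance of the $Z_i$ is consistent for $\Sigma$. If $\tau=0$, the rejection probability of the paired randomisation test tends to $\alpha$.*

**Corollary 2.** *For every $d\ge4$, there is a distribution satisfying these assumptions and the sharp null hypothesis for which, with Mahalanobis matching, the limit inferior of the rejection probability exceeds $\alpha$. If $d\ge5$, the rejection probability tends to $1$.*

**Note.** The passage from balance to inference follows Guo and Rothenhäusler (2023) and Jin (2026). The new inputs are Theorem 1 and Proposition 1.

## 4. Analysis of augmenting paths

In this section, lengths are measured in units of the interpoint distance. A *configuration* $\xi=(\mathcal T,\mathcal C)$ consists of a finite set of treated points and an infinite, locally finite set of controls in $\mathbb R^d$. Let $F(\xi)$ be the minimum of $\sum_{t\in\mathcal T}|t-\sigma(t)|$ over injections $\mathcal T\to\mathcal C$, and let $\sigma$ denote the minimiser. Unmatched controls are called *free*. We write $\xi+x$ when a treated point is added at $x$, and $\xi\oplus y$ when a control is added at $y$.

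A *chain* from $x$ to $y$ is a sequence of $k\ge0$ distinct matched pairs $(c_1,t_1),\dots,(c_k,t_k)$. With $t_0=x$ and $c_{k+1}=y$, its cost is
$$\sum_{i=0}^k|t_i-c_{i+1}|-\sum_{i=1}^k|t_i-c_i|.$$
Let $\rho(x,y)$ be the least cost of such a chain, and define
$$U(x):=\min_{c\text{ free}}\rho(x,c),\qquad\beta(y):=\max_{c\text{ matched}}\{-\rho(c,y)\}.$$
The chain attaining $U(x)$ is the *augmenting path* from $x$. Reassigning each $t_i$ to $c_{i+1}$ along it gives the optimal matching of $\xi+x$ (Lemma 3). Let $c^*(x)$ be the free control at which it ends, and let $R(x)$ be the largest distance from $x$ to one of its points. A subscript indicates the configuration when needed.

We take $\mathcal T$ and $\mathcal C$ to be independent Poisson processes with intensities $\lambda_1$ and $\lambda_0$. The intensities are *admissible* if the following hold for a compact convex set $D$ and constants $\theta<1$ and $\kappa_0>0$.

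- **(P1)** $\lambda_1\le\theta\lambda_0\mathbf 1_D$ and $\kappa_0\mathbf 1_D\le\lambda_0\le1/\kappa_0$.
- **(P2)** For $x\in D$, we have $\int_{B(x,h)}\lambda_0\ge\kappa_0h^d$ for all $h>0$, and $\operatorname{Leb}(D\cap B(x,h))\ge\kappa_0h^d$ for $h\le\operatorname{diam}D$.

**Theorem 2.** *For admissible intensities and every $p\ge1$,*
$$\sup_{x\in D}\mathbb E\big[R(x)^p+U(x)^p\big]\le C_p,$$
*where $C_p$ depends only on $p$, $d$, $\theta$ and $\kappa_0$.*

**Corollary 3.** *Add a treated point at $y\in D$, or a control at $y\in\mathbb R^d$. All pairs created or destroyed lie in a ball $B(y,R_y)$ with $\mathbb E R_y^p\le C_p$ for every $p$, where $C_p$ again depends only on $p$, $d$, $\theta$ and $\kappa_0$.*

The proof of Theorem 2 shows that a path is not much more likely to pass through a region than to end there. We clear the region of matched pairs and insert a free control. The set of suitable positions for this control may be very small. In that case, however, the original path depended on an equally unlikely near-equality of two costs, and the two small factors cancel.

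**Note.** Local modifications of this kind are classical in percolation (Burton and Keane, 1989). Paths of disagreement have been used to study matchings on lattices (van den Berg, 1999; Krishnan and Ray, 2024), and Wästlund (2012) proved locality for mean-field minimum matching. We use no result from these works.

## 5. Conclusion

Optimal Mahalanobis matching balances smooth functions to second order, and three is the largest number of continuous covariates for which unadjusted paired inference is valid in general. Our results concern exact minimisers on convex compact supports. Calipers, unbounded covariates and propensity scores that reach $1/2$ are not covered.

## 6. Proofs

Sections 6.4 and 6.5 rely only on the Appendix. We set $\gamma:=1$ if $d\ge3$ and $\gamma:=1/2$ if $d=2$.

### 6.1 Proof of Theorem 1

**Step 1: a Poisson model.** After an affine change of variables, we may assume that $A_0=I$ and $0\in\mathbb X$. Put $D=\mathbb X/r$ and $\Delta=\operatorname{diam}D$. Let $\xi_m$ consist of the points $X_i/r$, $i\le m$, with their types, together with an independent unit-rate Poisson process of controls on $\{|x|>3\Delta\}$.

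The remote controls only ensure that a matching exists. Suppose that $D$ contains at least as many controls as treated points. Then no optimal matching for a norm $\|\cdot\|_A$ with $\|A-I\|\le1/2$ uses a remote control, because a free control in $D$ would be closer. With probability tending to one this holds for all $m\ge n/2$, and we use this fact without further mention.

Let $N$ be an independent Poisson variable with mean $n$, and put $\xi=\xi_N$. On $D$, its intensities are
$$\lambda_1(x)=f(rx)e(rx),\qquad\lambda_0(x)=f(rx)(1-e(rx)).$$
They are $Cr$-Lipschitz on $D$, and admissible with constants independent of $n$. Set
$$v(t)=\sigma(t)-t,\qquad V(S)=\sum_{t\in\mathcal T\cap S}v(t),\qquad J_\xi(g)=\sum_{t\in\mathcal T}\{g(rt)-g(r\sigma(t))\}.$$
Since $|v(t)|\le R_{\xi\setminus t}(t)$, Mecke's formula (Lemma 2) and Theorem 2 give
$$\mathbb E\sum_{t\in\mathcal T\cap S}|v(t)|^p\le C_p\int_S\lambda_1.\tag{3}$$
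Let $\partial_y$ denote the change caused by adding a point of either type at $y$. By Corollary 3,
$$|\partial_yV(S)|\le2R_y\big\{\#(\mathcal T\cap S\cap B(y,R_y))+\mathbf 1_S(y)\big\}\mathbf 1\{R_y\ge\operatorname{dist}(y,S)\}.\tag{4}$$
The variable $\#(\mathcal T\cap B(y,R_y))$ has bounded moments of all orders, by Hölder's inequality and the tail bound on $R_y$.

**Step 2: the mean displacement.** Let $Q$ be a cube with side at most $1$ and centre $x_Q$, and let $\delta=\operatorname{dist}(x_Q,D^c)$. Suppose first that $\delta>0$. Define
$$\tilde\lambda_1=\lambda_1(x_Q)\mathbf 1_{B(x_Q,\delta)},\qquad\tilde\lambda_0=\lambda_0(x_Q)\text{ on }B(x_Q,4\Delta),\qquad\tilde\lambda_0=1\text{ elsewhere}.$$
Reflection through $x_Q$ preserves $Q$ and these intensities, and it reverses every displacement. Hence $V(Q)$ has mean zero under $\tilde\lambda$.

The intensities $(1-u)\lambda+u\tilde\lambda$, $0\le u\le1$, are uniformly admissible. Under each of them, (4) and the Cauchy–Schwarz inequality give
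$$\mathbb E|\partial_yV(Q)|\le C(1+|y-x_Q|)^{-d-2}\big\{\|\#(\mathcal T\cap Q)\|_{L^2}+\mathbf 1_Q(y)\big\}.\tag{5}$$
The difference $|\lambda_w-\tilde\lambda_w|(y)$ is at most $Cr|y-x_Q|$ on $B(x_Q,\delta)$. It is bounded everywhere and has compact support. Lemma 2(c) therefore yields
$$|\mathbb EV(Q)|\le Cr+C(1+\delta)^{-2}.$$
By (3), this also holds when $\delta=0$.

Now let $Q$ range over the $O(n)$ unit lattice cubes meeting $D$. By convexity, at most $Cnr(1+h)$ of them have $\delta\le h$. This is the tube condition of Viel et al. (2025). Summing over dyadic ranges of $\delta$ gives
$$\sum_Q|\mathbb EV(Q)|\le Cnr.\tag{6}$$

**Step 3: fluctuations.** Put $\bar V=V-\mathbb EV$. For a cube $S$ with side $2^j\ge1$, (4) and Lemma 2(b) give $\mathbb E|\bar V(S)|^2\le C2^{jd}$.

For $g\in\mathcal G$, the field $G(x)=\nabla g(rx)$ is bounded by $1$ and $r$-Lipschitz on $D$. Choose a point $a_S\in S\cap D$ in each dyadic cube $S$ that meets $D$. By Taylor's formula,
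$$|J_\xi(g)|\le r\Big|\sum_QG(a_Q)^\top V(Q)\Big|+Cr^2\sum_t\big(|v(t)|+|v(t)|^2\big).$$
Write $G(a_Q)$ as a telescoping sum along the dyadic ancestors of $Q$, up to the side $2^{j_0}\asymp1/r$. The term at level $j$ has norm at most $Cr2^j$. Hence, uniformly in $g$,
$$\Big|\sum_QG(a_Q)^\top V(Q)\Big|\le\sum_Q|\mathbb EV(Q)|+C\sum_{j=0}^{j_0}r2^j\sum_{S\text{ of side }2^j}|\bar V(S)|.$$
There are $O(n2^{-jd})$ cubes at level $j$. The last term therefore has mean at most $Cnr\sum_{j\le j_0}2^{j(1-d/2)}$. Together with (3) and (6), this shows that
$$\sup_{g\in\mathcal G}|J_\xi(g)|=O_P(nr^2)\ \text{ if }d\ge3,\qquad\sup_{g\in\mathcal G}|J_\xi(g)|=O_P(nr^2\log n)\ \text{ if }d=2.\tag{7}$$

**Step 4: fixed sample size.** Call an event *negligible* if its probability is $O(n^{-a})$ for every $a$. Fix $L>0$ and a small $\varepsilon>0$. For $|m-n|\le L\sqrt n$, we have $\mathbb P(N=m)\ge\kappa n^{-1/2}$. An event that is negligible for $\xi$ is thus negligible for $\xi_m$, uniformly over these $m$.

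By Corollary 3, outside a negligible event, adding unit $m+1$ to $\xi_m$ changes only pairs within distance $n^\varepsilon$ of that unit, for all these $m$. The addition of a point $y$ changes $J(g)$ by $0$ or by $\pm\{g(ry)-g(rc)\}$, where $c$ is a control within that distance. Since $L$ is arbitrary,
$$\sup_{g\in\mathcal G}|J_{\xi_n}(g)-J_\xi(g)|=O_P(rn^{1/2+\varepsilon}).\tag{8}$$

**Step 5: the estimated matrix.** Let $F^A$ be the optimal cost for $\|\cdot\|_A$. For a control $c$, put $q^A_\xi(c)=F^A(\xi\setminus c)-F^A(\xi)\ge0$. Let $\mathcal A$ be the ball of symmetric matrices with centre $I$ and radius $a=n^{-1/2+\varepsilon}$. It contains $\hat A$ with probability tending to one.

The map $A\mapsto q_\xi^A(c)$ is Lipschitz. For almost every $A$, both optimal matchings are unique, and the gradient is bounded by a constant times the total length of the pairs on which they differ. The image of $\xi$ under $A^{1/2}$ is admissible, uniformly over $\mathcal A$. Corollary 3 and Mecke's formula thus give
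$$\mathbb E\sum_{c\in\mathcal C\cap D}|\nabla_Aq_\xi^A(c)|^p\le C_pn.$$
For $p>d(d+1)/2$, Morrey's inequality bounds $\sup_{\mathcal A}|q^A-q^I|^p$ by $C_pa^p$ times the average of $|\nabla_Aq^A|^p$ over $\mathcal A$. Since $p$ can be arbitrarily large, outside a negligible event
$$\max_{c\in\mathcal C\cap D}\ \sup_{A\in\mathcal A}|q_\xi^A(c)-q_\xi^I(c)|\le n^{-1/2+2\varepsilon}.\tag{9}$$

By Step 4 and a union bound, we may assume that (9) holds for $\xi'=\xi_n\setminus t$, simultaneously for all treated points $t$ of $\xi_n$. By Theorem 2, we may also assume that $U_{\xi'}(t)\le n^\varepsilon$.

In any optimal matching of $\xi_n$ for $\|\cdot\|_A$, the partner of $t$ minimises $\|t-c\|_A+q^A_{\xi'}(c)$ over the controls. For $A=I$, the minimum equals $U_{\xi'}(t)$. Let $c$ and $c'$ be the partners of $t$ for $I$ and for $\hat A$. Comparing the two minimisation problems shows that both are within distance $K=3n^\varepsilon$ of $t$, and that
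$$0\le|t-c'|-|t-c|+q^I_{\xi'}(c')-q^I_{\xi'}(c)\le\omega:=8n^{-1/2+2\varepsilon}.$$

Given the other units, the rescaled position of a unit has density at most $C/n$. By Lemma 5, the probability that two distinct controls $c,c'\in D$ satisfy these conditions is at most
$$\frac Cn\,\mathbb E\sum_{0<|c-c'|\le2K}K^d\Big(\frac{\omega}{|c-c'|}\Big)^\gamma\le CK^{2d}\omega^\gamma.$$
Hence $O_P(nK^{2d}\omega^\gamma)$ partners change when $I$ is replaced by $\hat A$. Each change alters $J(g)$ by at most $2rK$. With (8), we obtain
$$\sup_{g\in\mathcal G}|n_1B_n(g)-J_\xi(g)|=O_P\big(nr\cdot n^{-\gamma/2+C\varepsilon}\big).\tag{10}$$
For small $\varepsilon$, this is $o_P(nr^2)$ if $d\ge3$ and $o_P(n^{1/3})$ if $d=2$. Since $n_1/n\to\mathbb P(W=1)>0$, the theorem follows from (7). ∎

### 6.2 Proof of Proposition 1

Let $\chi\not\equiv0$ be a smooth radial function with values in $[0,1]$ and support in $B(0,1/2)$. For $\vartheta\in(0,1/2]$, take $f$ proportional to $1+\vartheta\chi$, and $e=\vartheta\chi/(1+\vartheta\chi)$. The covariance matrix is a multiple of the identity, so we may rescale $\hat A$ to have $A_0=I$.

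In the model of Section 6.1, $\lambda_0$ is constant on $D$ and $\lambda_1(x)=\vartheta\chi(rx)\lambda_0(x)$. The admissibility constants do not depend on $\vartheta$. We have
$$-J_\xi(g)=r\sum_t(rt)^\top v(t)+\frac{r^2}2\sum_t|v(t)|^2.$$
Since $|v(t)|$ is at least the distance from $t$ to the nearest control, $\mathbb E\sum_t|v(t)|^2\ge\kappa_1\vartheta n$, where $\kappa_1>0$ does not depend on $\vartheta$.

Cover the support of $\lambda_1$ by $O(n\ell^{-d})$ disjoint cubes $Q$ with side $\ell\le1$. For these cubes, $\delta\ge\kappa/r$. On $B(x_Q,\delta)$, we have $\lambda_0=\tilde\lambda_0$ and $|\lambda_1-\tilde\lambda_1|(y)\le C\vartheta r|y-x_Q|$. Also $\|\#(\mathcal T\cap Q)\|_{L^2}\le C\vartheta^{1/2}$. By (5) and Lemma 2(c),
$$|\mathbb EV(Q)|\le C\vartheta r(\vartheta^{1/2}+\ell^{d+1})+Cr^2.$$
By (3), replacing $rt$ by $rx_Q$ in $\sum_t(rt)^\top v(t)$ changes its mean by at most $C\vartheta nr\ell$. Therefore
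$$-\mathbb EJ_\xi(g)\ge\vartheta nr^2\big\{\kappa_1/2-C\ell-C\vartheta^{1/2}\ell^{-d}-o(1)\big\}.$$
Choose $\ell$ and then $\vartheta$ so small that the bracket eventually exceeds $\kappa_1/4$.

As in Step 4, $|\partial_yJ_\xi(g)|\le CrR_y(1+R_y)\mathbf 1\{R_y\ge\operatorname{dist}(y,D)\}$. Lemma 2(b) then gives $\operatorname{Var}J_\xi(g)\le Cnr^2$, which is $o(n^2r^4)$ for $d\ge3$. Chebyshev's inequality and (10) complete the proof. ∎

### 6.3 Proof of Corollaries 1 and 2

Put $\varepsilon_i=Y_i-\mu_{W_i}(X_i)$. Then
$$\hat\tau-\tau=\frac1{n_1}\sum_{W_i=1}\{\mu_1(X_i)-\mu_0(X_i)-\tau\}+B_n(\mu_0)+\frac1{n_1}\sum_{W_i=1}(\varepsilon_i-\varepsilon_{\hat\sigma(i)}).$$
Given the covariates and treatments, the summands of the last term are independent and centred, with bounded fourth moments. By Step 5, the largest distance between partners tends to zero in probability. Their average conditional variance thus tends to $\mathbb E[s_1^2(X)+s_0^2(X)\mid W=1]$.

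Lyapunov's theorem applies conditionally to the last term. The first term is a function of the conditioning variables and obeys the ordinary central limit theorem. Hence
$$\sqrt{n_1}\{\hat\tau-\tau-B_n(\mu_0)\}\Rightarrow\mathcal N(0,\Sigma).$$
For $d\le3$, Theorem 1 gives $\sqrt{n_1}B_n(\mu_0)\to0$ in probability.

In every dimension, the same decomposition gives $n_1^{-1}\sum Z_i^2\to\Sigma+\tau^2$ in probability and $n_1^{-1}\sum Z_i^4=O_P(1)$. By Lyapunov's theorem, the conditional law of $n_1^{-1/2}\sum\epsilon_iZ_i$ tends in probability to $\mathcal N(0,\Sigma+\tau^2)$. Corollary 1 follows.

For Corollary 2, take the design of Proposition 1, and let both potential outcomes equal $g(X)$ plus the same independent standard normal noise. Given the covariates and treatments, $\sqrt{n_1}\hat\tau$ has law $\mathcal N(\sqrt{n_1}B_n(g),2)$. The critical value converges to that of $\mathcal N(0,2)$. With probability tending to one, the shift is at least $\kappa n^{1/2-2/d}$ in absolute value. This gives both assertions. ∎

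### 6.4 Proof of Theorem 2

For $y\in D$, define
$$M(y):=\max_{z\in D}\{U(z)-|z-y|/100\}.$$
Lemma 4 bounds the moments of $U(x)\le M(x)$, so it remains to treat $R(x)$. Fix $x\in D$.

Given $K\ge1$, put $\eta=e^{-K^d}$ and $B_y=B(y,22K)$. A set of points is *generic* if any two of them are at least $\eta$ apart and each is at distance at least $\eta$ from the line through any two others. Call $y\in D$ *good* if $M(y)\le K$ and $\xi\cap B_y$ is generic.

**Lemma 1.** *Let $y\in D$ with $|x-y|>20K$. Let $E_y$ be the event that $y$ is good and that the augmenting path from $x$ has a treated point in $B(y,10K)$. Then*
$$\mathbb P(E_y)\le e^{CK^d}\,\mathbb P\big(c^*(x)\in B(y,15K)\big).$$

*Proof.* For a configuration $\zeta$, set
$$\mathcal V(\zeta):=\operatorname{Leb}\{w\in D\cap B(y,15K):c^*_{\zeta\oplus w}(x)=w\}.$$
By Mecke's formula,
$$\kappa_0\,\mathbb E\mathcal V(\xi)\le\mathbb P\big(c^*(x)\in B(y,15K)\big).\tag{11}$$

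*Clearing the region.* Suppose that $E_y$ occurs. On $D$ we have
$$U_\xi\le K+|\cdot-y|/100.\tag{12}$$
Let $t_j$ be the first treated point of the path in $B(y,10K)$. Write $z=t_j$, $c=c_j$, $c'=c_{j+1}$ and $t^-=t_{j-1}$.

By Lemma 3(b) and (12), the distinct controls $c$ and $c'$ are within $1.1K$ of $z$. Also $|t^--c|\le U_\xi(t^-)$, so (12) gives $|t^--y|\le13K$. In particular $t^-\ne x$, and $j\ge2$.

Delete all matched pairs whose treated point lies in $B(y,20K)$, except the pairs $(c_i,t_i)$ with $i<j$. Call the resulting configuration $\zeta$. The deleted points include $z$ and $c$, and they all lie in $B_y$. By Lemma 3(c) and (d),
$$s:=U_\xi(c)-\beta_\zeta(c)\ge0.$$

*Many positions end the path.* We claim that
$$\mathcal V(\zeta)\ge\kappa\eta^{d-1}s.\tag{13}$$
For $1\le i<j$, the part of the path from $t_i$ to $c$ is a chain of $\zeta$, with cost $U_\xi(t_i)-U_\xi(c)$. The triangle inequality gives $\beta_\zeta(c)\ge\beta_\zeta(t_i)-U_\xi(t_i)+U_\xi(c)$, that is,
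$$\beta_\zeta(t_i)\le U_\xi(t_i)-s.\tag{14}$$
Since $\beta_\zeta(t^-)\ge|t^--c_{j-1}|\ge\eta$, it follows that $s\le U_\xi(t^-)\le1.2K$.

Consider the $1$-Lipschitz function
$$h(w):=\max_{1\le i<j}\{\beta_\zeta(t_i)-|t_i-w|\}.$$
By (12) and $\beta_\zeta\le U_\xi$, every treated point $t$ of $\zeta$ satisfies
$$\beta_\zeta(t)-|t-w|\le K-0.99|t-y|+|w-y|.\tag{15}$$

Take $w\in B(y,15K)$ with $-s<h(w)<0$. The treated points of $\zeta$ other than $t_1,\dots,t_{j-1}$ lie outside $B(y,20K)$, so the right side of (15) is negative for them. Lemma 3(c) gives $\beta_\zeta(w)<0$. A control added at $w$ is therefore free and leaves the matching unchanged. If $i$ attains the maximum in $h(w)$, then (14) yields
$$\rho_\zeta(x,w)\le U_\xi(x)-U_\xi(t_i)+|t_i-w|\le U_\xi(x)-s-h(w)<U_\xi(x)\le U_\zeta(x).$$
Thus $c^*_{\zeta\oplus w}(x)=w$.

We now measure the set of such $w$. We have $h\ge0$ on $B(t^-,\eta)$. The points $t_i$ with $i<j$ lie outside $B(y,10K)$, so (15) gives $h\le-7K<-s$ on $B(y,K)$. By convexity, every segment from $t^-$ to a point of $D\cap B(y,K)$ lies in $D\cap B(y,13K)$. On such a segment, the set $\{-s<h<0\}$ has length at least $s$ and stays at distance at least $\eta$ from $t^-$. By (P2), the directions of these segments form a set of spherical measure at least $\kappa$. Polar coordinates centred at $t^-$ give (13).

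*Few positions of $z$ allow the path to continue.* The part of the path that starts at $c'$ does not use the pair $(c,z)$. Lemma 3(d) thus gives $U_\xi(c')=U_{\xi\setminus\{z,c\}}(c')$. By Lemma 3(b) and (13),
$$0\le s=|z-c'|-|z-c|+U_{\xi\setminus\{z,c\}}(c')-\beta_\zeta(c)\le C\eta^{1-d}\mathcal V(\zeta).\tag{16}$$

For a configuration $\xi'$, define a set $\mathcal Z(\xi')$ as follows. It is empty unless $\xi'\cap B_y$ is generic. Otherwise it is the union, over subsets $S\subset\xi'\cap B_y$ and distinct controls $c,c'\in\xi'\cap B_y$, of the points $z\in B(c,2K)\cap B(c',2K)$ that are at distance at least $\eta$ from the line through $c$ and $c'$ and satisfy
$$0\le|z-c'|-|z-c|+U_{\xi'\setminus c}(c')-\beta_{\xi'\setminus S}(c)\le C\eta^{1-d}\mathcal V(\xi'\setminus S).$$
By (16), on $E_y$ some treated point $z$ of $\xi$ belongs to $\mathcal Z(\xi\setminus z)$.

A generic subset of $B_y$ has at most $C(K/\eta)^d$ points. The second bound of Lemma 5 therefore gives
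$$\operatorname{Leb}\mathcal Z(\xi')\le e^{CK^d}\sum_{S\subset\xi'\cap B_y}\mathcal V(\xi'\setminus S).$$
Applying both identities of Lemma 2(a), we obtain
$$\mathbb P(E_y)\le C\,\mathbb E\operatorname{Leb}\mathcal Z(\xi)\le e^{CK^d}\mathbb E\mathcal V(\xi).$$
Together with (11), this proves the lemma. ∎

We return to the theorem. Let $H$ be large, and choose $K=(\log H)^{1/(2d)}$ and $b=(\log H)^2$. Irregular cubes and the constant $\Lambda$ are those of Lemma 4.

*The path makes short steps.* Let $\mathcal E$ be the event that no irregular cube with side $\ell\ge b$ lies within distance $\Lambda\ell+4H$ of $x$. Then $\mathbb P(\mathcal E^c)=O(H^{-a})$ for every $a$. On $\mathcal E$, Lemma 4 gives $M\le\Lambda b$ on $D\cap B(x,4H)$. For a point $t_i$ of the path in that ball, Lemma 3(b) gives
$$|t_i-c_{i+1}|\le\Lambda b,\qquad|t_i-t_{i+1}|\le U(t_i)+U(t_{i+1})\le2\Lambda b+|t_i-t_{i+1}|/100.$$
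So on $\mathcal E\cap\{R(x)>2H\}$, the treated points of the path cross the annulus $\{H\le|\cdot-x|\le3H/2\}$ in steps of length at most $3\Lambda b$.

*The path meets many good points.* Let $\mathcal N$ be a maximal $1$-separated subset of $D$. Tile $\mathbb R^d$ by blocks with side $4\Lambda b$. Call a block *bad* if some $y\in\mathcal N$ within distance $1$ of it has one of the following properties:

- the set $\xi\cap B_y$ is not generic;
- an irregular cube with side $\ell\in[K/\Lambda,b)$ lies within distance $\Lambda\ell$ of $y$.

Badness depends only on the points within distance $Cb$ of the block. Its probability is at most
$$p_H=Cb^d\big(K^{3d}\eta+e^{-\kappa K^d}\big),$$
which tends to zero as $H\to\infty$. On $\mathcal E$, Lemma 4 shows that every $y\in\mathcal N\cap B(x,4H)$ within distance $1$ of a block that is not bad is good.

The blocks visited during a crossing of the annulus contain a self-avoiding sequence of $m=\lfloor\kappa H/b\rfloor$ successively touching blocks. There are at most $CH^d3^{dm}$ such sequences. By finite-range dependence, a given sequence has at least $m/2$ bad blocks with probability at most $2^mp_H^{\kappa m}$. For large $H$, the union of these events has probability at most $e^{-m}$.

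Outside this union, $\mathcal E\cap\{R(x)>2H\}$ implies that $E_y$ occurs for at least $\kappa m$ points $y\in\mathcal N$ with $|y-x|\ge H-1$.

*Conclusion.* Each point of $\mathbb R^d$ lies in at most $CK^d$ of the balls $B(y,15K)$, $y\in\mathcal N$. Markov's inequality and Lemma 1 give
$$\mathbb P(R(x)>2H)\le\mathbb P(\mathcal E^c)+e^{-m}+\frac{CK^de^{CK^d}}{m}\,\mathbb P\big(|c^*(x)-x|>H/2\big).$$
Here $K^d=\sqrt{\log H}$ and $|c^*(x)-x|\le R(x)$. For every $a$ and all large $H$, we deduce
$$\mathbb P(R(x)>2H)\le H^{-1/2}\,\mathbb P(R(x)>H/2)+C_aH^{-a}.$$
Starting from the trivial bound, each use of this inequality improves the tail exponent by $1/2$. All constants depend only on $a$, $d$, $\theta$ and $\kappa_0$, and the theorem follows. ∎

### 6.5 Proof of Corollary 3

For a treated point, take $R_y=R(y)$. For a control that remains free, take $R_y=0$.

Otherwise the new control is matched with some $t\in\mathcal T$, and the other pairs form the optimal matching of $\xi\setminus t$. Thus
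$$|t-y|+F(\xi\setminus t)=F(\xi\oplus y)\le F(\xi),$$
so that $|t-y|\le U_{\xi\setminus t}(t)$. We may take $R_y=|t-y|+R_{\xi\setminus t}(t)$. By Mecke's formula,
$$\mathbb ER_y^p\le C\int_D\mathbb E\big[(|z-y|+R(z))^p\,\mathbf 1\{U(z)\ge|z-y|\}\big]\,dz.$$
Theorem 2 and the Cauchy–Schwarz inequality bound the right side uniformly in $y$. ∎

## References

Abadie, A. and Imbens, G. W. (2006). Large sample properties of matching estimators for average treatment effects. *Econometrica* 74, 235–267.

Abadie, A. and Imbens, G. W. (2012). A martingale representation for matching estimators. *J. Amer. Statist. Assoc.* 107, 833–843.

van den Berg, J. (1999). On the absence of phase transition in the monomer-dimer model. In *Perplexing Problems in Probability*. Birkhäuser.

Burkard, R., Dell'Amico, M. and Martello, S. (2009). *Assignment Problems*. SIAM.

Burton, R. M. and Keane, M. (1989). Density and uniqueness in percolation. *Comm. Math. Phys.* 121, 501–505.

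Guo, K. and Rothenhäusler, D. (2023). On the statistical role of inexact matching in observational studies. *Biometrika* 110, 631–644.

Jin, Y. (2026). When does inexact matching ensure balance and inference without adjustment? arXiv:2610.10873.

Krishnan, K. and Ray, G. (2024). Uniqueness and CLTs for the ground state of the disordered monomer-dimer model on $\mathbb Z^d$. Preprint.

Last, G. and Penrose, M. (2017). *Lectures on the Poisson Process*. Cambridge University Press.

Rosenbaum, P. R. (1989). Optimal matching for observational studies. *J. Amer. Statist. Assoc.* 84, 1024–1032.

Sävje, F. (2022). On the inconsistency of matching without replacement. *Biometrika* 109, 551–558.

Viel, S., Truquet, L. and Yamane, I. (2025). Convergence rate for nearest neighbour matching: geometry of the domain and higher-order regularity. arXiv:2504.21633.

Wästlund, J. (2012). Replica symmetry of the minimum matching. *Ann. of Math.* 175, 1061–1091.

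## Appendix

We regard $\xi$ as a Poisson process on $\mathbb R^d\times\{0,1\}$ with intensity measure $\lambda$. The following facts are from Last and Penrose (2017, Chapters 4, 18 and 19). Part (c) follows by truncation from the perturbation formula for bounded functionals.

**Lemma 2.**

(a) *(Mecke's formula.) For $\Phi\ge0$ and $\lambda(B)<\infty$,*
$$\mathbb E\sum_{y\in\xi}\Phi(y,\xi\setminus y)=\int\mathbb E\Phi(y,\xi)\,\lambda(dy),\qquad\mathbb E\sum_{S\subset\xi\cap B}\Phi(\xi\setminus S)=e^{\lambda(B)}\mathbb E\Phi(\xi).$$

(b) *(Poincaré inequality.) For square-integrable $\Phi$, $\operatorname{Var}\Phi\le\int\mathbb E|\partial_y\Phi|^2\,\lambda(dy)$.*

(c) *If $|\lambda-\tilde\lambda|$ is finite and $\Phi$ is integrable under both laws, then*
$$|\mathbb E_\lambda\Phi-\mathbb E_{\tilde\lambda}\Phi|\le\int_0^1\!\!\int\mathbb E_{(1-u)\lambda+u\tilde\lambda}|\partial_y\Phi|\;|\lambda-\tilde\lambda|(dy)\,du.$$

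For a fixed norm $\|\cdot\|_A$, two distinct matchings almost surely have different costs, even when one deterministic point is added. Indeed, the difference of their costs is analytic on the set where all points are distinct, and this set is connected because $d\ge2$. The difference is not identically zero, since it is singular where the two ends of a pair used by only one of the matchings meet. Optimal matchings and augmenting paths are therefore almost surely unique.

The next lemma collects standard facts on shortest augmenting paths (see Burkard et al., 2009).

**Lemma 3.**

(a) *The function $\rho$ satisfies the triangle inequality and $\rho(x,y)\le|x-y|$. Hence $U$ and $\beta$ are $1$-Lipschitz.*

(b) *We have $U(x)=F(\xi+x)-F(\xi)\ge0$, and reassignment along the augmenting path is optimal. The function $U$ vanishes at free controls, and $U(t)=U(\sigma(t))+|t-\sigma(t)|$ for $t\in\mathcal T$. Along an augmenting path, $U(t_i)=|t_i-c_{i+1}|+U(c_{i+1})$.*

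(c) *We have $\beta\le U$, $\beta(t)\ge|t-\sigma(t)|$ for $t\in\mathcal T$, and $\beta(y)=\max_{t\in\mathcal T}\{\beta(t)-|t-y|\}$. If $\beta(y)<0$, adding a control at $y$ leaves the optimal matching unchanged.*

(d) *If $\zeta$ is obtained by deleting matched pairs from $\xi$, the remaining pairs are optimal for $\zeta$. Moreover $U_\zeta\ge U_\xi$ and $\beta_\zeta\le\beta_\xi$.*

*Proof.* (a) Join two chains and erase the cycles. Each cycle has non-negative cost, because $\sigma$ is optimal.

(b) A matching of $\xi+x$ differs from $\sigma$ along a chain from $x$ to a free control, and along disjoint cycles and paths between controls. The latter have non-negative cost. This proves the first assertion, and $U\ge0$ because removing a treated point cannot increase $F$. For $c=\sigma(t)$, the inequality $\rho(c,t)\le-|t-c|$ gives $U(c)\le U(t)-|t-c|$, and the Lipschitz property gives equality. The last identity holds because every final part of a minimising chain is minimising.

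(c) The bound $\beta\le U$ follows from $0\le U(c)\le\rho(c,y)+U(y)$, and the bound on $\beta(t)$ from $\rho(\sigma(t),t)\le-|t-\sigma(t)|$. For the formula, split a chain attaining $\beta(y)$ at its last treated point. An empty chain from $c$ can first be replaced, at no extra cost, by the chain consisting of the pair of $c$. The reverse inequality is the Lipschitz property. Finally, a matching that uses the new control $y$ differs from $\sigma$ by a chain from a matched control to $y$, together with components of non-negative cost. That chain costs at least $-\beta(y)$.

(d) A cheaper matching of $\zeta$, completed by the deleted pairs, would improve on $\sigma$. The free controls are unchanged, and every chain of $\zeta$ is a chain of $\xi$. ∎

Call a dyadic cube with side $\ell$ *irregular* if its number of treated points or its number of controls differs from the mean by more than $\delta_0\ell^d$. By Bernstein's inequality, this has probability at most $4e^{-\kappa\ell^d}$, where $\kappa$ depends on $\delta_0$ and $\kappa_0$.

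**Lemma 4.** *There are $\delta_0>0$ and $\Lambda\ge1$, depending only on $d$, $\theta$ and $\kappa_0$, with the following property. If $y\in D$ and $M(y)>0$, then an irregular cube with some side $\ell\ge M(y)/\Lambda$ lies within distance $\Lambda\ell$ of $y$. Consequently $\mathbb P(M(y)>u)\le Ce^{-\kappa u^d}$ for $u\ge1$.*

*Proof.* Let $x\in D$ attain the maximum in $M(y)$, and put $h=U(x)\ge M(y)$. Then $|x-y|\le100h$, and $U\le h+|\cdot-x|/100$ on $D$. Define
$$\psi(z)=\min\{U(z),\,h+|z-x|/4\}-|z-x|/2,\qquad S_u=\{\psi>u\}.$$
The function $\psi$ is $3/2$-Lipschitz, $S_0\subset B(x,4h)$ and $S_{h/2}\supset B(x,h/4)$.

Let $u\ge0$. A control $c\in S_u$ has $U(c)>0$, so it is matched with some $t\in D$. By Lemma 3(b),
$$\psi(t)=U(c)+|t-c|-|t-x|/2\ge\psi(c).$$
Hence $\#(\mathcal C\cap S_u)\le\#(\mathcal T\cap S_u)$.

Fix an integer $k\ge1$. Put $a=h/(4k)$, and choose a dyadic $\ell$ with $a/(4\sqrt d)<\ell\le a/(2\sqrt d)$. On a cube with side $\ell$, the oscillation of $\psi$ is less than $a$. Suppose that no such cube meeting $B(x,4h)$ is irregular.

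For $u\ge a$, the cubes meeting $S_{u+a}$ lie in $S_u$, and those meeting $S_u$ lie in $S_{u-a}$. The counting inequality and (P1) give
$$\int_{S_{u+a}}\lambda_0\le\theta\int_{S_{u-a}}\lambda_0+C\delta_0h^d,$$
with $C$ independent of $k$. Iterating $k$ times and using (P2), we find
$$\kappa_0(h/4)^d\le\int_{S_{h/2}}\lambda_0\le C\theta^kh^d+\frac{C\delta_0h^d}{1-\theta}.$$
This is impossible for $k$ large and $\delta_0$ small. An irregular cube with side $\ell\asymp h$ therefore lies within distance $104h$ of $y$. The tail bound follows by summing over dyadic $\ell$. ∎

**Lemma 5.** *Let $c\ne c'$, put $\ell=|c-c'|$, and let $I$ be an interval of length $\omega$. The set*
$$\{z\in B(c,K)\cap B(c',K):|z-c'|-|z-c|\in I\}$$
*has volume at most $CK^d(\omega/\ell)^\gamma$. Its part at distance at least $\eta$ from the line through $c$ and $c'$ has volume at most $CK^{d+1}\omega/(\eta\ell)$.*

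*Proof.* Put $h=|z-c|$, and let $u$ be the cosine of the angle between $z-c$ and $c'-c$. Then $|z-c'|^2=h^2+\ell^2-2h\ell u$. For fixed $h$, the conditions confine $u$ to an interval of length at most $K\omega/(h\ell)$.

Under the uniform law on the sphere, $u$ has density proportional to $(1-u^2)^{(d-3)/2}$. An interval of length $a$ thus has probability at most $Ca^\gamma$. At distance at least $\eta$ from the line we have $\sqrt{1-u^2}\ge\eta/K$, so the density is at most $CK/\eta$ there. Integrating against $h^{d-1}\,dh$ over $[0,K]$ gives both bounds. ∎
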